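# Grassmann necklaces and the juggling variety by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Lanini and Pütz proved that the quiver Grassmannian $X(k,n)$ has a cell decomposition indexed by Grassmann necklaces, and that its cell poset is the reverse of that of the totally nonnegative Grassmannian. We give a short proof that uses only linear algebra to determine the cells of $X(k,n)$ and their closures. The same coordinates give the other main results of their paper: the orbit description, the moment graph, the irreducible components and their resolutions.

## 1. Introduction

Fix $0<k<n$. Let $\mathrm{pr}_a:\mathbb C^n\to\mathbb C^n$ kill the basis vector $e_a$ and fix the others. The *juggling variety* is
$$X=X(k,n)=\{(V_a)_{a\in\mathbb Z/n}\in \mathrm{Gr}(k,n)^n:\ \mathrm{pr}_aV_a\subset V_{a+1}\}.$$

A *Grassmann necklace* is a tuple $I=(I_a)_{a\in\mathbb Z/n}$ of $k$-subsets of $\mathbb Z/n$ with $I_a\setminus\{a\}\subset I_{a+1}$. Order $\mathbb Z/n$ by $a<_a a+1<_a\dots<_a a-1$, and compare $k$-subsets entry by entry after sorting. Write $J\le I$ if $J_a\le_a I_a$ for all $a$.

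This poset describes Postnikov's cells of the totally nonnegative Grassmannian ([Po, §§16–18]; see also [La, §§6–8]). There is one cell $\Pi_I$ for each necklace $I$. It consists of the points for which, for every $a$, the set $I_a$ is the $\le_a$-least index of a nonzero Plücker coordinate. Moreover,
$$\Pi_I\subset\overline{\Pi_J}\iff J\le I. \tag{P}$$

The following is the main theorem of [FLP] (Theorem 1 there), with the dimensions and closures made explicit. The inversion number $\ell(I)$ is defined in §2.

**Theorem.** *The variety $X$ is a disjoint union of locally closed subvarieties $C_I\cong\mathbb A^{\ell(I)}$, one for each Grassmann necklace $I$, and*
$$\overline{C_I}=\bigsqcup_{J\le I}C_J .$$
*Hence, by (P), the map $C_I\mapsto\Pi_I$ identifies the cell poset of $X$ with the reversed cell poset of $\mathrm{Gr}(k,n)_{\ge0}$.*

As in [FLP], statement (P) is background: it says what the other poset is. It plays no part in our proofs about $X$.

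### Previous proofs

Two routes are known.

1. **Quiver representations.** The proof in [FLP] obtains the cells from Pütz's decomposition theorem for cyclic quiver Grassmannians [Pü], and labels them using [CI]. It shows that they are orbits using injectivity of the underlying module. It then takes the classification of one-dimensional torus orbits from [LP], and compares the two orders by a nested induction on mutations of coefficient quivers.

2. **Affine flag varieties.** Görtz [Gö] embedded $X$ in the affine flag variety as a union of Schubert varieties; see also [KR, HL, FLP2] and the recent account in [Fe]. The theorem then follows from the Iwahori–Bruhat decomposition, the closure theorem for affine Schubert cells, and the rank criterion for affine Bruhat order [BB], which translates that order into the necklace order [KLS]. This deduction is brief, but all of the work lies in those three theorems.

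### What is new

The contribution is the proof. It uses no quiver representation theory, group action, Białynicki-Birula decomposition, affine Schubert variety or Coxeter group. It has three steps.

* We parametrize $n$ generating vectors instead of $n$ subspaces. The conditions $\mathrm{pr}_aV_a\subset V_{a+1}$ then hold automatically, so there are no equations to solve (Lemma 1).
* Adding a multiple of one generator to another moves *every* point of a cell into a larger cell (Lemma 2).
* One count of points in a rectangle shows that these moves generate the necklace order (Lemma 3).

The periodic notation comes from the lattice chains of [Gö] and the bounded affine permutations of [KLS]. The strategy is modelled on the classical treatment of the finite flag variety by echelon forms, transpositions and ranks [Fu, Ch. 10]. Lemma 3 is a special case of the criterion of [BB]. We prove it directly, and the proof is short because every inversion here is shorter than one period.

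Sections 2 and 3 are the complete proof of the Theorem. Section 4 derives the other two theorems stated in the introduction of [FLP].

## 2. Unrolling the cycle

All intervals are intervals of integers.

**Necklaces.** For $a\in\mathbb Z$, lift $I_a$ to a subset of $[a,a+n)$, and let $S_a$ be the union of this lift with $(-\infty,a)$. Necklaces correspond exactly to sequences of sets with
$$(-\infty,a)\subset S_a\subset(-\infty,a+n),\quad |S_a\cap[a,\infty)|=k,\quad S_a\subset S_{a+1},\quad S_{a+n}=S_a+n. \tag{1}$$

The set $S_{b+1}\setminus S_b$ has one element, which we call $f(b)$. Every integer enters the chain exactly once, so $f$ is a permutation of $\mathbb Z$. It satisfies
$$b\le f(b)\le b+n,\qquad f(b+n)=f(b)+n,\qquad S_a=\{f(b):b<a\}.$$

An *inversion* of $I$ is a pair $b<c$ with $f(b)>f(c)$. For such a pair,
$$b<c\le f(c)<f(b)\le b+n. \tag{2}$$
Let $\ell(I)$ be the number of inversions with $1\le b\le n$. Put
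$$r_I(a,j)=|S_a\cap[j,\infty)|=\#\{b<a: f(b)\ge j\}.$$
This number is independent of $I$ unless $a<j<a+n$. Comparing sorted sets entry by entry is the same as comparing how many of their elements lie above each threshold. Therefore
$$J\le I\iff r_J\le r_I\ \text{ everywhere}.$$

**Subspaces.** Let $E$ have basis $(e_j)_{j\in\mathbb Z}$. Put $E_a=\langle e_j:j<a\rangle$ and $\sigma e_j=e_{j+n}$. Identify the $a$-th copy of $\mathbb C^n$ with $\langle e_a,\dots,e_{a+n-1}\rangle$ by reducing indices mod $n$, and put $L_a=E_a\oplus V_a$. Points of $X$ correspond exactly to sequences of subspaces with
$$E_a\subset L_a\subset E_{a+n},\quad \dim L_a/E_a=k,\quad L_a\subset L_{a+1},\quad L_{a+n}=\sigma L_a. \tag{3}$$

The *degree* of a nonzero vector is the largest $j$ for which its $e_j$-coefficient is nonzero. The vector is *monic* if that coefficient is $1$. By (3), the sets
$$S_a=\{\deg v:0\ne v\in L_a\}$$
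satisfy (1), so every point of $X$ has a necklace. **Define $C_I$ to be the set of points whose necklace is $I$.**

On $C_I$, for $a<j<a+n$, the number $r_I(a,j)$ is the rank of the projection of $V_a$ to the coordinates $\ge j$. An upper bound on a rank is a closed condition. Hence
$$Y_I:=\bigsqcup_{J\le I}C_J\ \text{ is closed in }X. \tag{4}$$
It follows that $C_I=Y_I\setminus\bigcup_{J<I}Y_J$ is open in $Y_I$.

## 3. Proof of the Theorem

A *frame* for $I$ is a sequence $(u_b)_{b\in\mathbb Z}$ in $E$ with $\deg u_b=f(b)$ and $u_{b+n}=\sigma u_b$. It *spans* the sequence of subspaces
$$L_a=E_a+\langle u_b:b<a\rangle. \tag{5}$$
These are nested and periodic by construction. Modulo $E_a$, only the $k$ vectors with $b<a\le f(b)$ survive, and their degrees are the distinct elements of $S_a\cap[a,a+n)$. So every frame for $I$ spans a point of $C_I$.

**Lemma 1.** *Each point of $C_I$ is spanned by exactly one frame of the form*
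$$u_b=e_{f(b)}+\sum_{c>b,\ f(c)<f(b)}x_{bc}\,e_{f(c)}. \tag{6}$$
*The coefficients $x_{bc}$ with $1\le b\le n$ give an isomorphism $C_I\cong\mathbb A^{\ell(I)}$.*

*Proof.* Let $N_b=\langle e_j:j\notin S_b\rangle$. A frame has the form (6) exactly when each $u_b$ is monic and lies in $N_b$.

Given a point of $C_I$, elimination of leading terms gives $E=L_b\oplus N_b$. Since $\dim L_{b+1}/L_b=1$, the space $L_{b+1}\cap N_b$ is a line. Its nonzero vectors have degree in $S_{b+1}\setminus S_b=\{f(b)\}$. The only possible choice for $u_b$ is the monic vector on this line. These vectors form a frame. The spaces it spans are contained in the given $L_a$, and are equal to them because both have dimension $k$ modulo $E_a$.

This bijection $\mathbb A^{\ell(I)}\to C_I$ is a morphism, since (5) gives each $V_a$ a basis depending polynomially on $x$. For the inverse, note that $u_b=e_b$ if $f(b)=b$. Otherwise $u_b$ is a row of the reduced echelon matrix of $V_{b+1}$. The pivot set of this matrix is constant on $C_I$, so its entries are regular functions there. ∎

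Let $(b,c)$ be an inversion of $I$. Swap the values of $f$ at $b+mn$ and $c+mn$, for every $m\in\mathbb Z$. By (2) we have $c-b<n$, so the effect over one period is
$$S'_a=\begin{cases}(S_a\setminus\{f(b)\})\cup\{f(c)\},& b<a\le c,\\ S_a,& c<a\le b+n.\end{cases} \tag{7}$$
Again by (2), these sets satisfy (1). Call the resulting necklace $I'$ the *exchange* of $I$ at $(b,c)$. By (7), the difference $r_I-r_{I'}$ equals $1$ on the rectangle
$$R=(b,c]\times(f(c),f(b)]$$
and on its translates by multiples of $(n,n)$, and equals $0$ elsewhere. In particular $I'<I$.

**Lemma 2.** *If $I'$ is an exchange of $I$, then $C_{I'}\subset\overline{C_I}$.*

*Proof.* Let $V\in C_{I'}$ be spanned by a frame $u$ for $I'$. Thus $\deg u_b=f(c)<f(b)=\deg u_c$. Replace $u_b$ by $u_b+tu_c$, do the same in every period, and define $V(t)$ by (5). Then $V(0)=V$.

For $t\ne0$, the pairs
$$(u_b+tu_c,\ u_c)\qquad\text{and}\qquad(u_b+tu_c,\ u_b)$$
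have the same first vector and the same span. Since $b<c$, putting either pair in positions $b,c$ gives the same spaces (5). The second pair has degrees $(f(b),f(c))$, so it gives a frame for $I$. Hence $V(t)\in C_I$ for $t\ne0$.

Each $V_a(t)$ has dimension $k$ for every $t$, and is spanned by finitely many vectors depending polynomially on $t$. So $t\mapsto V(t)$ is a morphism, and $V\in\overline{C_I}$. ∎

**Lemma 3.** *If $J<I$, then $J\le I'$ for some exchange $I'$ of $I$.*

*Proof.* Let $f$ and $g$ be the permutations of $I$ and $J$, and put $d=r_I-r_J\ge0$. The function $d$ is invariant under translation by $(n,n)$. So it suffices to find an inversion of $I$ with $d>0$ on its rectangle $R$.

There is a $b$ with $f(b)>g(b)$, since otherwise $r_I\le r_J$. For this $b$,
$$d(b+1,f(b))=d(b,f(b))+1>0.$$
Make two choices:

* let $i<f(b)$ be greatest with $d(b+1,i)=0$;
* let $a>b+1$ be least such that $d(a,j)=0$ for some $j\in(i,f(b)]$, and fix such a $j$.

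Both are possible because $d(x,y)=0$ whenever $y\le x$. By construction, $d>0$ on $(b,a)\times(i,f(b)]$.

By inclusion–exclusion, the number of $c\in(b,a)$ with $i\le f(c)<j$, minus the corresponding number for $g$, is
$$d(a,i)-d(a,j)-d(b+1,i)+d(b+1,j)=d(a,i)+d(b+1,j)>0.$$
So some $c\in(b,a)$ has $i\le f(c)<j\le f(b)$. Then $(b,c)$ is an inversion, and its rectangle lies in $(b,a)\times(i,f(b)]$. ∎

**Proof of the Theorem.** The sets $C_I$ partition $X$ and are locally closed by §2. They are affine spaces of the stated dimension by Lemma 1. By (4), $\overline{C_I}\subset Y_I$.

For the reverse inclusion, use induction on $I$ in the finite poset of necklaces. If $J<I$, take $I'$ from Lemma 3. The induction hypothesis and Lemma 2 give $C_J\subset\overline{C_{I'}}\subset\overline{C_I}$. ∎

Listing the cells along any linear extension of $\le$ gives a filtration of $X$ by closed subvarieties. So this is a cellular decomposition in the sense of [FLP].

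**Example.** Let $k=1$, $n=3$ and $I=(1,1,1)$. Then $(f(1),f(2),f(3))=(4,2,3)$. The frame (6) is $u_1=e_4+xe_2+ye_3$, $u_2=e_2$, $u_3=e_3$. In $\mathbb C^3$ it gives
$$V_1=\langle e_1\rangle,\qquad V_2=\langle e_1+xe_2+ye_3\rangle,\qquad V_3=\langle e_1+ye_3\rangle .$$
The exchanges at the inversions $(1,2)$ and $(1,3)$ are the necklaces $(1,2,1)$ and $(1,3,3)$.

## 4. Orbits, moment graph, components and resolutions

Let $P_I$ be the origin of $C_I$, that is, the point spanned by the frame $(e_{f(b)})$. A bar denotes reduction mod $n$.

### Orbits

The variety $X$ parametrizes the subrepresentations of dimension $(k,\dots,k)$ of the cyclic quiver representation $U=(\mathbb C^n,\mathrm{pr}_a)_a$. The group $\operatorname{Aut}U$ consists of the tuples $(A_a)\in GL_n^{\,n}$ with $A_{a+1}\mathrm{pr}_a=\mathrm{pr}_aA_a$.

**Proposition 4.** *The cells $C_I$ are the orbits of $\operatorname{Aut}U$.*

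*Proof.* For $a\le j<a+n$, the map $A_a$ preserves $\ker(\mathrm{pr}_j\cdots\mathrm{pr}_a)=\langle e_a,\dots,e_j\rangle$. So it preserves degrees, and each cell is stable.

Conversely, let $u$ be a frame spanning $V\in C_I$. The linear map $e_{f(b)}\mapsto u_b$ preserves degrees and commutes with $\sigma$. It induces invertible maps $A_a$ on $E_{a+n}/E_a=\mathbb C^n$. These commute with the natural maps $E_{a+n}/E_a\to E_{a+n+1}/E_{a+1}$, which are the $\mathrm{pr}_a$. The resulting automorphism takes $P_I$ to $V$. ∎

### The moment graph

Let $T=(\mathbb C^*)^{n+1}$ act on $E$ by
$$(z,\gamma_1,\dots,\gamma_n)\cdot e_j=z^{-j}\gamma_{\bar j}\,e_j .$$
Write $\delta,\epsilon_1,\dots,\epsilon_n$ for its coordinate characters. The action preserves degrees and commutes with $\sigma$ up to a scalar. So $T$ acts on $X$ and preserves each cell. This is the action of [FLP], whose formula differs from ours only by a scalar at each vertex.

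**Proposition 5.** *The fixed points of $T$ are the $P_I$. The one-dimensional orbits in $C_I$ correspond to the inversions $(b,c)$ of $I$ with $1\le b\le n$. Put $q=f(b)$ and $p=f(c)$. The orbit of $(b,c)$ joins $P_I$ to $P_{I'}$, where $I'$ is the exchange at $(b,c)$. Up to sign, its character is*
$$\epsilon_{\bar q}-\epsilon_{\bar p}-(q-p)\delta. \tag{8}$$
*In terms of necklaces, $I\to I'$ is an edge of the moment graph exactly when $I'<I$ and $I'$ is obtained from $I$ by replacing one fixed element $\bar q$ by another fixed element $\bar p$ along a cyclic interval of positions.*

*Proof.* By (6), $T$ acts linearly on $C_I$, and the weight of the $x_{bc}$-axis is the negative of (8). Since $0<q-p<n$, a proportionality between two such weights has factor $\pm1$ by the $\epsilon$-part, and factor $+1$ by the $\delta$-part. The weight determines $(p,q)$ up to translation by multiples of $(n,n)$, and hence determines the inversion. So the weights are nonzero and pairwise non-proportional.

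It follows that the origin is the only fixed point in $C_I$, and that the punctured axes are the only one-dimensional orbits. The curve of Lemma 2 built from the coordinate frame of $P_{I'}$ runs along the $x_{bc}$-axis, with $x_{bc}=1/t$. This identifies the other end of that axis.

By (7), exchanges have the form described in the last sentence. Conversely, suppose $I'<I$ is obtained by such a replacement on the positions $(b,c]$, where $0<c-b\le n$. Lift $\bar p,\bar q$ to $p,q\in(b,b+n]$. We have $\bar p<_a\bar q$ for all $a\in(b,c]$. Taking $a=b+1$ gives $p<q$. The inequality fails at $a=p+1$, so $c\le p<b+n$. Thus $S'_b=S_b$ and $S'_{c+1}=S_{c+1}$, and
$$q\in S_{b+1}\setminus S'_{b+1}\subset S_{b+1}\setminus S_b,\qquad p\in S'_c\setminus S_c\subset S_{c+1}\setminus S_c .$$
So $q=f(b)$, $p=f(c)$, and $I'$ is the exchange at $(b,c)$. ∎

The parameter $z$ scales $x_{bc}$ by the positive power $z^{q-p}$. So $C_I$ is the attracting set of $P_I$ as $z\to0$, which is how the cells are defined in [FLP].

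### Components

**Proposition 6.** *The variety $X$ has $\binom nk$ irreducible components, each of dimension $k(n-k)$. They are the closures of the cells of the constant necklaces $(K,\dots,K)$.*

*Proof.* An element $j$ can leave a necklace only in the step from $I_j$ to $I_{j+1}$. So for $1\le a\le n$ we have $I_1\setminus I_a\subset[1,a)$ and $I_a\setminus I_1\subset[a,n]$. Hence $I_a\le_aI_1$, that is, $I\le(I_1,\dots,I_1)$. By the Theorem, the stated closures cover $X$.

For the constant necklace $K$, we have $f(b)=b+n$ if $\bar b\in K$, and $f(b)=b$ otherwise. The inversions are the pairs $b<c<b+n$ with $\bar b\in K$ and $\bar c\notin K$, so $\ell=k(n-k)$. The closures are therefore distinct irreducible varieties of the same dimension, and they are the components. ∎

### Resolutions

For $a\le j<a+n$, put $F_{a,j}=\langle e_a,\dots,e_j\rangle\subset\mathbb C^n$. Pairs $(a,j)$ are taken modulo $(n,n)$. Let $Z_I$ be the projective variety of arrays of subspaces $W_{a,j}\subset F_{a,j}$ of dimension $|S_a\cap[a,j]|$ such that
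$$W_{a,j-1}\subset W_{a,j}\subset\mathbb Ce_a\oplus W_{a+1,j}\qquad(a<j<a+n). \tag{9}$$

The second inclusion says that $\mathrm{pr}_aW_{a,j}\subset W_{a+1,j}$. So $Z_I$ is a quiver Grassmannian for the extended cyclic quiver of [FLP], with our $(a,j)$ corresponding to their vertex $(a,a+n-j)$. For constant $I$ it is exactly their desingularization. We follow their idea of a tower of bundles, which here applies to every cell closure; see [PR] for related general constructions.

**Proposition 7.** *The map $\pi(W)=(W_{a,a+n-1})_a$ is a resolution of singularities $Z_I\to\overline{C_I}$, and is an isomorphism over $C_I$.*

*Proof.* Choose the $W_{a,j}$ in order of increasing $j-a$. For $j=a$ there is one choice. For $j>a$, the two outer spaces in (9) are already chosen, and they have constant dimensions. They are nested: the space $\mathrm{pr}_aW_{a,j-1}$ is zero if $j=a+1$, and otherwise lies in $W_{a+1,j-1}\subset W_{a+1,j}$. The required dimension of $W_{a,j}$ lies between theirs because $S_a\subset S_{a+1}$. Thus $Z_I$ is a tower of Grassmann bundles, so it is smooth and irreducible.

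Let $V=\pi(W)$. By (9), $V\in X$ and $W_{a,j}\subset V_a\cap F_{a,j}$. If $V\in C_J$, these two spaces have dimensions $k-r_I(a,j+1)$ and $k-r_J(a,j+1)$. Hence $J\le I$, and $V\in\overline{C_I}$ by the Theorem.

If $J=I$, the dimensions force $W_{a,j}=V_a\cap F_{a,j}$. For any $V\in C_I$ these intersections satisfy (9), and their dimensions are constant on $C_I$. They therefore define a regular inverse to $\pi$ over the dense open subset $C_I$ of $\overline{C_I}$. ∎
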